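\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BC}{\mathbb{C}}\newcommand{\BF}{\mathbb{F}}\newcommand{\BI}{\mathbb{I}}
\newcommand{\BQ}{\mathbb{Q}}\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}\newcommand{\CH}{\mathcal{H}}\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}\newcommand{\CO}{\mathcal{O}}\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}\newcommand{\CX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fb}{\mathfrak{b}}\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}\newcommand{\fn}{\mathfrak{n}}\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Aut}{\mathrm{Aut}}\newcommand{\Char}{\mathrm{Char}}\newcommand{\Fitt}{\mathrm{Fitt}}
\newcommand{\Frob}{\mathrm{Frob}}\newcommand{\Gal}{\mathrm{Gal}}\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Nm}{\mathrm{Nm}}\newcommand{\ord}{\mathrm{ord}}\newcommand{\rel}{\mathrm{rel}}
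\newcommand{\str}{\mathrm{str}}\newcommand{\ur}{\mathrm{ur}}
\newcommand{\Zur}{\mathbb{Z}_p^{\mathrm{ur}}}\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\LPR}{\mathcal{L}_p^{\mathrm{PR}}}\newcommand{\LGr}{\mathcal{L}_p^{\mathrm{Gr}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Two-variable main conjectures for elliptic curves via Igusa monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\BQ$ be an elliptic curve, $p$ an odd good ordinary prime with $E[p]$ irreducible, and $K$ an imaginary quadratic field in which $p$ and all primes of bad reduction split. We give a simpler proof of the theorem of Yan--Zhu on the two-variable main conjectures for $E$ over $K$. Earlier proofs depend on the vanishing of an anticyclotomic $\mu$-invariant, obtained from Hida's theory of Hecke-stable subvarieties and Chai's rigidity theorem. We replace this input by a direct argument, which comes down to the linear independence of eigenvectors for the monodromy of the Igusa tower.
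\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $E/\BQ$ be an elliptic curve of conductor $N$ with good ordinary reduction at an odd prime $p$. We regard $\overline{\BQ}$ as a subfield of both $\overline{\BQ}_p$ and $\BC$, and write $\rho_E$ and $\bar\rho_E$ for the Galois representations on $T=T_pE$ and $E[p]$.

Let $K$ be an imaginary quadratic field with $p\CO_K=\fp\bar\fp$ split, where $\fp$ corresponds to the inclusion $K\subset\overline{\BQ}_p$. The Galois group of the $\BZ_p^2$-extension $K_\infty/K$ is the product $\Gamma_K=\Gamma_K^+\times\Gamma_K^-$ of its cyclotomic and anticyclotomic parts. Put
\[
\Lambda_K=\BZ_p[[\Gamma_K]],\qquad \Lambda_K^\pm=\BZ_p[[\Gamma_K^\pm]],\qquad \Lambda_K^\ur=\Zur[[\Gamma_K]],
\]
where $\Zur$ is the ring of Witt vectors of $\Fbar$. Pontryagin duals are denoted by $(\cdot)^\vee$.

Two Selmer groups are attached to $T\otimes\Lambda_K^\vee$, and each has its own $p$-adic $L$-function:
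\begin{enumerate}
\item the group that is ordinary at $\fp$ and $\bar\fp$, with dual $\CX_\ord$, and Perrin-Riou's function $\LPR\in\Lambda_K$;
\item the group that is relaxed at $\fp$ and strict at $\bar\fp$, with dual $\CX_\Gr$, and Greenberg's function $\LGr\in\Lambda_K^\ur$.
\end{enumerate}
Our normalizations are those of \cite{CGS,YZ}; they are recalled in Sections~\ref{sec:sel} and~\ref{sec:L}.

\begin{conj}\label{conj}
If $\bar\rho_E|_{G_K}$ is irreducible, then:
\begin{enumerate}
\item $\CX_\ord$ is $\Lambda_K$-torsion, with $\Char(\CX_\ord)=(\LPR)$;
\item $\CX_\Gr$ is $\Lambda_K$-torsion, with $\Char(\CX_\Gr)\Lambda_K^\ur=(\LGr)$.
\end{enumerate}
\end{conj}

\subsection{Main result}
We reprove the following theorem of Yan--Zhu \cite[Theorem 1.2]{YZ}.

\begin{thm}\label{main}
Assume that every prime dividing $N$ splits in $K$ (the Heegner hypothesis) and that $\bar\rho_E|_{G_K}$ is absolutely irreducible. Then:
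\begin{enumerate}
\item $\CX_\ord$ is $\Lambda_K$-torsion, with $\Char(\CX_\ord)\subset(\LPR)$;
\item $\CX_\Gr$ is $\Lambda_K$-torsion, with $\Char(\CX_\Gr)\Lambda_K^\ur\subset(\LGr)$.
\end{enumerate}
Both inclusions are equalities, so that Conjecture~\ref{conj} is true, provided that
\begin{equation}\tag{Im}\label{Im}
T/(\rho_E(\tau)-1)T\simeq\BZ_p\quad\text{for some }\tau\in\Gal(\overline{\BQ}/\BQ(\mu_{p^\infty})).
\end{equation}
\end{thm}

The Eisenstein congruences of Skinner--Urban \cite{SU} give the inclusion in (1) up to a factor from $\Lambda_K^+$. They remove this factor with Vatsal's theorem \cite{Vat}, which needs root number $+1$ and a prime of multiplicative reduction. Burungale--Skinner--Tian--Wan \cite{BSTW} constructed a zeta element linking the two parts of the conjecture. Yan--Zhu use it to move the unwanted factor to the Greenberg side, where they remove it with Hsieh's theorem \cite[Theorem B]{Hsieh} that the BDP $p$-adic $L$-function has $\mu$-invariant zero. The base change method of Burungale--Castella--Skinner \cite{BCS}, taken up recently by Xu \cite{Xu}, gives related results for $p>3$. It starts from Wan's work over quartic CM fields \cite{Wan}, and \cite{BCS} again needs the zeta element and the theorem on the $\mu$-invariant.

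That theorem stands at the end of a long argument. Its proofs \cite{Hsieh,Bur} use Hida's linear independence theorem for modular forms modulo $p$ \cite{Hida10}. Hida obtains this by determining the Hecke-stable subvarieties of a power of a Shimura variety, starting from Chai's rigidity theorem for formal tori \cite{Chai08}. Hsieh then studies the Fourier coefficients of toric forms by means of the residual Galois representation.

None of these steps is used here. We prove the independence statement that is needed (Proposition~\ref{indep}) in half a page, from Katz's theory of $p$-adic modular forms and the isogeny theorem in characteristic $p$. The only Fourier coefficient that enters afterwards is $a_1=1$. The descent arguments are shorter too: one control lemma covers both specializations, and the $p$-adic $L$-function of \cite{SU} is compared with $\LPR$ only up to a nonzero constant.

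\begin{remark}
We keep the outline of \cite{YZ} and its other external inputs. These are the theorems of Kato and Rohrlich, the explicit Waldspurger formula, the congruences of Skinner--Urban and the zeta element, stated below as Theorems~\ref{kato}, \ref{wald}, \ref{SU} and~\ref{zeta}. No result of \cite{YZ} is used, and from \cite{Hsieh} we take only the Waldspurger formula.

Several ideas in Section~\ref{sec:mu} are borrowed. The description of the BDP measure in Serre--Tate coordinates comes from \cite{Bra,CH}. The reduction of a $\mu$-invariant to an independence statement is Sinnott's \cite{Sin}. It was carried over to modular forms in \cite{Hida10}, where, as in \cite{Vat}, the classes of ramified ideals are treated separately. Monodromy and the isogeny theorem also play a part in the work of Chai and Hida \cite{Chai03,Hida10}, whose results are much more general than what we need. What appears to be new is the proof of Proposition~\ref{indep}.
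\end{remark}

\subsection{Strategy}
The zeta element shows that $\Char(\CX_\ord)/\LPR$ and $\Char(\CX_\Gr)/\LGr$ are the same fractional ideal $(\varrho)$ of $\Lambda_K^\ur$. The denominator of $\varrho$ therefore divides $\LGr$. By Skinner--Urban it also divides a nonzero element of $\Lambda_K^+$. Hence $\varrho$ is integral as soon as the anticyclotomic projection of $\LGr$ is nonzero modulo $p$. Under \eqref{Im}, Kato's theorem then forces $\varrho$ to be a unit.

If that projection vanished modulo $p$, we would get a relation
\[
\sum_i F(\CE_i)=0\quad\text{in }\Fbar[[t-1]].
\]
Here $F$ is the $p$-depleted primitive of the newform of $E$, and the $\CE_i$ are deformations of CM elliptic curves whose Serre--Tate parameters are powers of $t$. The relation persists when functions of the operator $t\,d/dt$ are applied to it, so it is really a relation among distributions on $\BZ_p^\times$. The $i$-th distribution is a Galois eigenvector, and its eigencharacter records the monodromy of the Igusa tower of $\CE_i$, which determines the isogeny class of $\CE_i$. The relation thus holds on each isogeny class separately. On one class it says that a modular function with $q$-expansion $q+\cdots$ is zero, which is absurd.

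\section{Selmer groups}\label{sec:sel}
The hypotheses of Theorem~\ref{main}, other than \eqref{Im}, are in force from now on. Let $D_K$, $h_K$ and $w_K$ be the discriminant, the class number and the number of units of $K$; note that $p\nmid w_K$. Let $f=\sum a_nq^n$ be the newform of $E$ and $\alpha$ the unit root of $x^2-a_px+p$. Frobenius elements and reciprocity maps are arithmetically normalized. The rings $\Lambda_K^\pm$ are both subrings and quotients of $\Lambda_K$, and $x\mapsto x^\pm$ denotes the projections, also after extension of scalars. Fix a topological generator $\gamma^-$ of $\Gamma_K^-$.

We often use two properties of Fitting ideals. They commute with base change, and for a finitely generated torsion module over a normal Noetherian domain, $\Fitt$ and $\Char$ have the same valuation at every height-one prime.

\subsection{Selmer groups for Iwasawa algebras}
Let $\Sigma$ be a finite set of primes of $K$ containing those dividing $pND_K$, let $\Sigma_0=\Sigma-\{\fp,\bar\fp\}$, and let $G_\Sigma$ be the Galois group of the maximal extension of $K$ unramified outside $\Sigma$. For $\Lambda=\BZ_p[[\Gamma]]$ with $\Gamma\in\{\Gamma_K,\Gamma_K^+\}$, put $M=T\otimes\Lambda^\vee$, where $G_K$ acts on $\Lambda^\vee$ by the inverse of the tautological character. The Cartier dual of $M$ is $T\otimes\Lambda$.

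For $v\mid p$ we have the ordinary filtration $0\to T_v^+\to T\to T_v^-\to0$, with $T_v^-$ unramified. The local conditions $\rel$, $\ord$ and $\str$ in $H^1(K_v,M)$ are the whole group, the image of $H^1(K_v,T_v^+\otimes\Lambda^\vee)$, and zero. For $\Lambda=\Lambda_K$, let $\CX_{a,b}$ be the dual of the group of classes in $H^1(G_\Sigma,M)$ that are trivial at $\Sigma_0$, satisfy $a$ at $\fp$, and satisfy $b$ at $\bar\fp$. Then
\[
\CX_\ord=\CX_{\ord,\ord},\qquad \CX_\Gr=\CX_{\rel,\str}.
\]
Dropping the conditions at $\Sigma_0$ from $\CX_\ord$ gives $\CX^\Sigma_\ord$. Replacing $\Lambda_K$ by $\Lambda_K^+$ in $\CX_\ord$ gives $\CX_\ord^+$.

Put $M_v=T_v^-\otimes\Lambda^\vee$ for $v\mid p$ and $M_v=M$ for $v\nmid p$. Let $I_v$ be the inertia group and $\gamma_v\in\Gamma$ the image of a Frobenius element at $v$. For $v\nmid p$ define the Euler factor
\[
P_v=\det\bigl(1-\Nm(v)^{-1}\gamma_v^{-1}\Frob_v\mid (V_pE)_{I_v}\bigr)\in\Lambda .
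\]
The next two lemmas are of a standard kind; compare \cite[Section 3]{SU}.

\begin{lem}\label{local}
\begin{enumerate}
\item The restriction $H^1(K_v,M_v)\to H^1(I_v,M_v)$ is injective for every prime $v$.
\item For $v\nmid p$, the module $H^1(K_v,M)^\vee$ is torsion with characteristic ideal $(P_v)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) we must show that $\Frob_v-1$ is surjective on $M_v^{I_v}$, that is, injective on its dual. If $v\mid p$, the dual operator is multiplication by $\alpha\gamma_v^{-1}-1$ on $\BZ_p[[\Gamma/I_v]]$. It is injective because no finite order character kills this element, $\alpha$ not being a root of unity.

If $v\nmid p$, the dual operator has the form $\varphi\otimes\gamma_v^{-1}-1$ on $H_v\otimes\Lambda$, where $H_v=(E[p^\infty]^{I_v})^\vee$. Since $\gamma_v\ne1$, it is transcendental over $\BF_p$ in $\Lambda/p$. So the operator has nonzero determinant on each $(p^jH_v/p^{j+1}H_v)\otimes\Lambda$, and is injective.

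By (1) and local duality, $H^1(K_v,M)^\vee$ is the unramified cohomology of $T\otimes\Lambda$ when $v\nmid p$. This is the cokernel of $\Frob_v\otimes\gamma_v-1$ on $T^{I_v}\otimes\Lambda$. The determinant of that map is nonzero, and it equals $P_v$ up to a unit by the Weil pairing.
\end{proof}

In particular $\CX_{a,b}$ does not depend on $\Sigma$, and each local condition in the ordinary Selmer groups is the vanishing of a class in $H^1(I_v,M_v)$.

\subsection{Selmer groups for Hida families}
Let $\mathbf f$ be the Hida family of tame level $N$ and trivial character through the ordinary $p$-stabilization of $f$ \cite{Hida86}. We take its coefficient ring $\BI$ to be a normal domain over the integers $\CO$ of a sufficiently large finite extension of $\BQ_p$, and write $\phi:\BI\to\CO$ for the specialization giving $f$. The representation $\bar\rho_E$ is absolutely irreducible, and it is $p$-distinguished because $p$ is odd. Hence the Galois representation $T_{\mathbf f}$ is free of rank two over $\BI$, with a free unramified quotient $T_{\mathbf f,v}^-$ of rank one at $v\mid p$. Under $\phi$ these specialize to $T\otimes\CO$ and $T_v^-\otimes\CO$. Put $\BI_K=\BI[[\Gamma_K]]$ and
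\[
\CX^\Sigma_\ord(\mathbf f)=\ker\Bigl(H^1(G_\Sigma,T_{\mathbf f}\otimes_\BI\BI_K^\vee)\to\prod_{v\mid p}H^1(I_v,T_{\mathbf f,v}^-\otimes_\BI\BI_K^\vee)\Bigr)^\vee .
\]

\begin{lem}\label{control}
We have $\CX^\Sigma_\ord(\mathbf f)\otimes_{\BI,\phi}\CO\simeq\CX_\ord^\Sigma\otimes_{\BZ_p}\CO$ and $\CX_\ord\otimes_{\Lambda_K}\Lambda_K^+\simeq\CX_\ord^+$.
\end{lem}

\begin{proof}
Let $(R,J)$ be $(\BI_K,(\ker\phi)\BI_K)$ in the first case and $(\Lambda_K,(\gamma^--1))$ in the second. Write $M=T_R\otimes_RR^\vee$ for the discrete module over $R$, and define $M_v$ as above.

For any finitely generated $R$-module $Y$ we have $(T_R\otimes Y^\vee)^{G_K}=0$, since the part of $T_R\otimes Y^\vee$ killed by the maximal ideal is a sum of copies of $E[p]$. A set of $d$ generators of $J$ gives a map $M\to M^d$ with kernel $M[J]$, whose image and cokernel are of this form. Therefore
\begin{equation}\label{global}
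H^1(G_\Sigma,M[J])=H^1(G_\Sigma,M)[J].
\end{equation}
This argument is valid for every ideal $J$ of $R$.

It remains to see that $H^1(I_v,M_v[J])\to H^1(I_v,M_v)$ is injective, or equivalently that $M_v^{I_v}\to(M_v/M_v[J])^{I_v}$ is surjective. If $v\mid p$, then $M_v\simeq R^\vee$, and $I_v$ acts through a procyclic subgroup of $\Gamma_K$ with a generator $g$ such that $g^+\ne1$. The dual map $J/(g-1)J\to R/(g-1)R$ is injective because $g-1$ is nonzero in the domain $R/J$. Primes $v\nmid p$ occur only in the second case. There the dual map is multiplication by $\gamma^--1$ on $H_v\otimes\Lambda_K$, which is injective.
\end{proof}

\section{\texorpdfstring{$p$-adic $L$-functions}{p-adic L-functions}}\label{sec:L}

\subsection{\texorpdfstring{Perrin-Riou's $p$-adic $L$-function}{Perrin-Riou's p-adic L-function}}
The element $\LPR\in\Lambda_K$ is characterized by its values
\[
\LPR(\xi)=W(\xi)\,\Nm(\ff_\xi)^{1/2}\,\alpha^{-\ord_p\Nm(\ff_\xi)}\,\frac{L(E/K,\xi^{-1},1)}{\int_{E(\BC)}|\omega_E\wedge\overline{\omega}_E|}
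\]
at finite order characters $\xi$ of conductor $\ff_\xi\ne(1)$. Here $W(\xi)$ is the root number and $\omega_E$ a N\'eron differential \cite[Section 2.2]{CGS}.

Let $\CL^\Sigma_{\mathbf f,K}\in\BI_K$ be the three-variable function of \cite[Section 3.4.5]{SU}. At finite order characters ramified at $\fp$ and $\bar\fp$, the value of $\phi(\CL^\Sigma_{\mathbf f,K})$ is given by the same expression, with another nonzero period and with the Euler factors at $\Sigma$ removed. The factor $W(\xi)\Nm(\ff_\xi)^{1/2}$ appears there as a Gauss sum, whose normalization matters only through the value of $\xi$ at a fixed element of $\Gamma_K$. These characters separate the elements of $\CO[[\Gamma_K]]$, so
\begin{equation}\label{SUPR}
\bigl(\phi(\CL^\Sigma_{\mathbf f,K})\bigr)=\Bigl(\LPR\prod_{v\in\Sigma_0}P_v\Bigr)\quad\text{as ideals of }\CO[[\Gamma_K]][1/p].
\end{equation}

\subsection{The cyclotomic line}
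For an elliptic curve $E'/\BQ$ with good ordinary reduction at $p$, let $\CX(E')$ be its dual Selmer group over the cyclotomic $\BZ_p$-extension of $\BQ$. Let $\CL_p^{\mathrm{MSD}}(E')$ be its Mazur--Swinnerton-Dyer $p$-adic $L$-function, normalized by the N\'eron period.

\begin{thm}[Kato, Rohrlich]\label{kato}
The module $\CX(E')$ is torsion and $\CL_p^{\mathrm{MSD}}(E')\ne0$. If $E'[p]$ is irreducible and $E'$ satisfies \eqref{Im}, then $\CL_p^{\mathrm{MSD}}(E')\in\Char(\CX(E'))$.
\end{thm}

\begin{proof}
These are \cite[Theorem 17.4]{Kato} and \cite{Roh}. That \eqref{Im} is enough for the integral statement is explained in \cite[p.~187]{Ski}.
\end{proof}

\begin{cor}\label{cyc}
The modules $\CX_\ord^+$, $\CX_\ord$ and $\CX_\ord^\Sigma$ are torsion, and $(\LPR)^+\neq0$. Moreover,
\begin{equation}\label{imprim}
\Char(\CX_\ord)\prod_{v\in\Sigma_0}P_v\subset\Char(\CX_\ord^\Sigma).
\end{equation}
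If \eqref{Im} holds, then $(\LPR)^+\in\Char(\CX_\ord^+)$.
\end{cor}

\begin{proof}
Let $E^K$ be the twist of $E$ by $K$. Shapiro's lemma gives $\CX_\ord^+\simeq\CX(E)\oplus\CX(E^K)$, and $(\LPR)^+$ equals $\CL_p^{\mathrm{MSD}}(E)\CL_p^{\mathrm{MSD}}(E^K)$ up to a unit \cite[Proposition 2.2.4]{CGS}. If $\tau$ is as in \eqref{Im}, then $\rho_E(\tau)$ is unipotent, so $\rho_E(\tau^2)-1=2(\rho_E(\tau)-1)$. As $\tau^2\in G_K$, the curve $E^K$ satisfies \eqref{Im} too. The claims about $\CX_\ord^+$ and $(\LPR)^+$ now follow from Theorem~\ref{kato}.

By Lemma~\ref{control}, $\Fitt(\CX_\ord)^+=\Fitt(\CX_\ord^+)\ne0$, so $\CX_\ord$ is torsion. The rest follows from Lemma~\ref{local}(2) and the exact sequence
$\bigoplus_{v\in\Sigma_0}H^1(K_v,M)^\vee\to\CX_\ord^\Sigma\to\CX_\ord\to0$.
\end{proof}

\subsection{\texorpdfstring{Greenberg's $p$-adic $L$-function}{Greenberg's p-adic L-function}}
By definition \cite[Section 2.4]{CGS},
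\[
\LGr=h_K\cdot\CL_\fp(K)'\cdot\CL_p^{II}(f/K)\in\Lambda_K^\ur .
\]
Here $\CL_p^{II}(f/K)$ is Hida's Rankin $p$-adic $L$-function with dominant CM family. The factor $\CL_\fp(K)'$ is the image of Katz's function \cite[Theorem II.4.14]{dS} under $\gamma\mapsto\gamma/\bar\gamma$. We need $\LGr$ explicitly only on the anticyclotomic line.

For a fractional ideal $\fa$ prime to $p$, let $\sigma_\fa\in\Gamma_K^-$ be its Artin symbol. Let $r:\BZ_p^\times=\CO_{K_\fp}^\times\to\Gamma_K^-$ be the local reciprocity map. It has open image and kernel $\mu_{p-1}$, and global reciprocity gives
\begin{equation}\label{rec}
r(\lambda/\bar\lambda)=\sigma_{(\lambda)}^{-1}\qquad\text{for $\lambda\in K^\times$ prime to $p$.}
\end{equation}
Let $\Xi$ be the infinite set of characters $\xi$ of $\Gamma_K^-$ such that $\xi(r(x))=x^n$ for some positive multiple $n=n(\xi)$ of $p-1$. They correspond to unramified Hecke characters of infinity type $(n,-n)$. For functions on $\Xi$, the symbol $\doteq$ means equality up to a factor $c\,\xi(\sigma)$, where the $p$-adic unit $c\in\overline{\BQ}_p$ and $\sigma\in\Gamma_K^-$ do not depend on $\xi$. For example, $a^n\doteq1$ for any $a\in\BZ_p^\times$. With $\Omega_K$ and $\Omega_p$ the CM periods of \cite{dS}, put
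\[
e(\xi)=1-a_p\xi(\bar\fp)p^{-1}+\xi(\bar\fp)^2p^{-1},\qquad
L^*(\xi)=\Bigl(\frac{\Omega_p}{\Omega_K}\Bigr)^{4n}\pi^{2n-1}\,n!\,(n-1)!\;e(\xi)^2L(E/K,\xi,1).
\]

\begin{lem}\label{Grval}
We have $\LGr(\xi)\doteq L^*(\xi)$ for $\xi\in\Xi$.
\end{lem}

\begin{proof}
We repeat the computation of \cite[Proposition 2.4.5]{CGS}, which needs no condition on $D_K$. Let $g$ be the theta series of weight $2n+1$ and level $|D_K|$ attached to $\xi$, and put $e'(\xi)=(1-\xi^2(\bar\fp))(1-p^{-1}\xi^2(\bar\fp))$. The interpolation formulas for the two factors of $\LGr$ read
\[
\CL_p^{II}(f/K)(\xi)\doteq\frac{n!\,(n-1)!\;e(\xi)^2L(E/K,\xi,1)}{\pi^{2n+1}e'(\xi)\langle g,g\rangle},\qquad
\CL_\fp(K)'(\xi)\doteq\Bigl(\frac{\Omega_p}{\Omega_K}\Bigr)^{4n}\pi^{2n}(2n-1)!\;e'(\xi)L(\xi^2,0).
\]
The Rankin--Selberg formula for the Petersson norm (see \cite[Theorem 7.1]{HT}) and the functional equation give
\[
\langle g,g\rangle=\frac{4h_K\sqrt{|D_K|}}{w_K}\,\frac{(2n)!}{(4\pi)^{2n+1}}\,L(\xi^2,1)\doteq h_K\,\pi^{-2n}(2n-1)!\;L(\xi^2,0).
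\]
The lemma follows on multiplying out.
\end{proof}

\subsection{\texorpdfstring{$p$-adic modular forms}{p-adic modular forms}}
Let $N'$ be prime to $p$. A \emph{triple} of level $N'$ over a $p$-adically complete ring $R$ consists of an elliptic curve $\CE/R$, a cyclic subgroup $C$ of order $N'$, and an embedding $\eta:\mu_{p^\infty}\hookrightarrow\CE$. Katz's ring $V(N')$ consists of the rules $G$ that attach to every triple a value $G(\CE,C,\eta)\in R$, compatibly with isomorphisms and base change. It has no $p$-torsion. We say that $G$ has weight $k$ if $G(\CE,C,z\eta)=z^kG(\CE,C,\eta)$ for $z\in\BZ_p^\times$. We use three classical facts; see \cite[Chapter V]{Katz76} and \cite{Gou} for the first and third, and \cite[Theorems 2.1 and 4.3.1]{Katz81} for the second.

\begin{enumerate}
\item[(V1)] Every continuous function $h:\BZ_p\to\BZ_p$ defines an operator $h(\theta)$ on $V(N')$, acting on $q$-expansions by $\sum b_nq^n\mapsto\sum h(n)b_nq^n$. The operator $\theta=q\,d/dq$ raises weights by $2$.

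\item[(V2)] (Serre--Tate theory.) Let $R$ be a complete Noetherian local ring with residue field $\Fbar$. The deformations $(\CE,C,\eta)$ to $R$ of a triple over $\Fbar$ are classified by a parameter $t(\CE,\eta)\in1+\mathfrak m_R$. Let $\psi$ be an isogeny between the special fibres of two such triples, with dual $\hat\psi$, and write $\psi\eta=a\eta'$ and $\hat\psi\eta'=b\eta$ with $a,b\in\BZ_p$. Then $\psi$ lifts to $\CE\to\CE'$ if and only if
\[
t(\CE,\eta)^a=t(\CE',\eta')^b .
\]
The value of $G$ on the universal deformation is its \emph{$t$-expansion}, an element of $\Zur[[t-1]]$. On $t$-expansions $\theta$ acts as $\partial=t\,d/dt$.

\item[(V3)] (Irreducibility of the Igusa tower.) A $t$-expansion of $G$ vanishes modulo $p$ if and only if the $q$-expansion of $G$ does.
\end{enumerate}

Every power series in $t-1$ over $\Zur$ or $\Fbar$ is $\int_{\BZ_p}t^x\,dm(x)$ for a unique measure $m$. Let $h(\partial)$ be the operator that replaces $dm$ by $h\,dm$. Let $G$ have weight $k$, and let $y$ be a triple over $\Zur[[t-1]]$ or $\Fbar[[t-1]]$ with parameter $t^u$, $u\in\BZ_p^\times$. Then
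\begin{align}
(h(\theta)G)(\CE,C,z\eta)&=z^k\,(h(z^2\theta)G)(\CE,C,\eta),\label{diamond}\\
h(\partial)\bigl(G(y)\bigr)&=(h(u\theta)G)(y).\label{twist}
\end{align}
Indeed, these identities in $V(N')$ and in $\Zur[[t-1]]$ hold for monomials $h$ by (V1) and (V2). Hence they hold for integer-valued polynomials, and for all $h$ by Mahler's theorem. The case of $\Fbar[[t-1]]$ follows by reduction.

\subsection{\texorpdfstring{BDP $p$-adic $L$-function}{BDP p-adic L-function}}
By (V1) and \eqref{diamond}, applied to $f$, the series
\[
F=\sum_{p\nmid n}\frac{a_n}{n}\,q^n
\]
is an element of $V(N)$ of weight $0$. Its values are thus independent of $\eta$.

Fix an ideal $\fn$ with $\CO_K/\fn\simeq\BZ/N\BZ$, a model $A$ of $\BC/\CO_K$ over $\Zur$, and an isomorphism $\eta:\mu_{p^\infty}\simeq A[\fp^\infty]$. The special fibre of $A$ is ordinary with endomorphism ring $\CO_K$, and $A$ is its canonical lift. Let $y(t)$, with underlying curve $\CE(t)$, be the universal deformation of the special fibre of $(A,A[\fn],\eta)$. For an integral ideal $\fa$ prime to $Np$, the \'etale subgroup $A[\fa]$ deforms uniquely to $\CE(t)$. Let $y_\fa(t)$ be the quotient of $y(t)$ by it, with $C$ and $\eta$ pushed forward. By (V2) this triple has parameter $t^{1/\Nm(\fa)}$, and $x_\fa=y_\fa(1)$ is the usual CM point on $A/A[\fa]$. Fix a set $\CR$ of such ideals representing the class group of $K$.

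\begin{thm}[Explicit Waldspurger formula]\label{wald}
For $\xi\in\Xi$ we have
\[
\Bigl(\sum_{\fa\in\CR}\xi(\sigma_\fa)\,\Nm(\fa)^{-n}\,(\theta^nF)(x_\fa)\Bigr)^2\doteq L^*(\xi).
\]
\end{thm}

\begin{proof}
For odd $D_K$ this is \cite[Theorem 5.9]{BDP}. For arbitrary $K$ it is the formula for toric periods that underlies \cite[Theorem A]{Hsieh}; see \cite[Sections 2.3--2.5 and 3]{CH} for its expression in terms of the points $x_\fa$. The complex period in the last two references is $\Omega_K/2\pi i$.
\end{proof}

Write $F_\fa(t)=F(y_\fa(t))=\int t^x\,dm_\fa(x)$. By \eqref{twist}, the measure $m_\fa$ is supported on $\BZ_p^\times$ and has moments
\begin{equation}\label{moments}
\int x^n\,dm_\fa(x)=\Nm(\fa)^{-n}(\theta^nF)(x_\fa)\qquad(n\ge0).
\end{equation}
If $\lambda\in\CO_K$ is prime to $Np$, then $x_{\lambda\fa}$ is isomorphic to $x_\fa$ with $\eta$ multiplied by $\lambda$. Since $\theta^nF$ has weight $2n$, replacing $\fa$ by $\lambda\fa$ multiplies \eqref{moments} by $(\lambda/\bar\lambda)^n$. Taking quotients of such $\lambda$, we find that
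\begin{equation}\label{principal}
F_{\lambda\fa}(t)=F_\fa(t^{\lambda/\bar\lambda})
\end{equation}
for every $\lambda\in K^\times$ such that $\lambda\fa$ is integral and prime to $Np$. Now define
\[
\Theta=\sum_{\fa\in\CR}\sigma_\fa\cdot r_*m_\fa\in\Zur[[\Gamma_K^-]].
\]
By \eqref{moments}, $\Theta(\xi)$ is the sum in Theorem~\ref{wald}. A nonzero element of a one-variable Iwasawa algebra has finitely many zeros, so Lemma~\ref{Grval} gives
\begin{equation}\label{square}
\bigl((\LGr)^-\bigr)=(\Theta^2)\quad\text{as ideals of }\Zur[[\Gamma_K^-]].
\end{equation}

\section{\texorpdfstring{Non-vanishing modulo $p$}{Non-vanishing modulo p}}\label{sec:mu}

\subsection{Independence of isogeny classes}
Let $\CK$ be an algebraic closure of $\Fbar((t-1))$. We use Zarhin's theorem \cite{Zar} in the following form. Over a finitely generated field of characteristic $p>2$, the $\ell$-adic representation $V_\ell$ of an elliptic curve is semisimple for $\ell\ne p$, and it determines the curve up to isogeny.

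\begin{prop}\label{indep}
Let $y_i=(\CE_i,C_i,\eta_i)$ be finitely many triples of level $N$ over $\Fbar[[t-1]]$, with parameters $t^{u_i}$, $u_i\in\BZ_p^\times$. Suppose that $\sum_iF(y_i)=0$. Then the sum still vanishes when restricted to those $i$ for which $\CE_i$ lies in a given isogeny class over $\CK$.
\end{prop}

\begin{proof}
For a locally constant function $h:\BZ_p^\times\to\BF_p$, extended by zero to $\BZ_p$, put
\[
\nu_i(h)=h(\partial)\bigl(F(y_i)\bigr)=(h(u_i\theta)F)(y_i)\in\CK .
\]
The two expressions agree by \eqref{twist}. This defines a distribution $\nu_i\in\CK[[\BZ_p^\times]]=\varprojlim_n\CK[(\BZ/p^n\BZ)^\times]$. Its total mass is $F(y_i)$, because $F$ is $p$-depleted. The first expression shows that $\sum_i\nu_i=0$.

Choose a finitely generated subfield $L\subset\CK$ over which all the pairs $(\CE_i,C_i)$ are defined. An automorphism $\sigma\in\Aut(\CK/L)$ carries $y_i$ to $(\CE_i,C_i,\chi_i(\sigma)\eta_i)$. By Cartier duality, $\chi_i^{-1}$ is the character of $G_L$ on the rank-one module $\varprojlim\CE_i[p^n](\CK)$. After a finite extension of $L$, every $\chi_i$ takes values in $U=1+p\BZ_p$. The second expression for $\nu_i$, together with \eqref{diamond}, now gives
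\[
\sigma(\nu_i)=[\chi_i(\sigma)^2]\cdot\nu_i ,
\]
where $\sigma$ acts on coefficients and $[z]$ denotes a group element.

The ring $\CK[[\BZ_p^\times]]$ is free over the power series ring $\CK[[U]]$. It is therefore torsion-free over the domain $D=\BF_p[[U]]$, and the action of $\Aut(\CK/L)$ is $D$-linear. Over the fraction field of $D$, eigenspaces for distinct characters of a group are linearly independent. Since squaring is injective on $U$, it follows that $\sum_{\chi_i=\chi}\nu_i=0$ for every $\chi$. Taking total masses, we get $\sum_{\chi_i=\chi}F(y_i)=0$.

It remains to check that $\chi_i=\chi_j$ exactly when $\CE_i$ and $\CE_j$ are isogenous over $\CK$. An isogeny is defined over a finite extension of $L$, so it forces $\chi_i/\chi_j$ to have finite order; and $U$ is torsion-free. Conversely, suppose that $\chi_i=\chi_j$. Spread both curves out, with ordinary fibres, over a normal variety with function field $L$. At a closed point with residue field $\kappa$, the value of $\chi_i^{-1}$ on Frobenius is the unit root $\beta$ of the fibre of $\CE_i$, and the trace of Frobenius on $V_\ell\CE_i$ is $\beta+\#\kappa/\beta$. So $V_\ell\CE_i$ and $V_\ell\CE_j$ have the same Frobenius traces. By the theorems of Chebotarev and Zarhin, the curves are isogenous.
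\end{proof}

\subsection{\texorpdfstring{The $\mu$-invariant}{The mu-invariant}}

\begin{thm}\label{mu}
We have $\Theta\not\equiv0\pmod p$.
\end{thm}

\begin{proof}
Suppose that $\Theta\equiv0$. Integrate against $\Theta$ the continuous function $g\mapsto\sum_{r(z)=g}t^z$ on $\Gamma_K^-$. The result is
\begin{equation}\label{relation}
\sum_{(\fa,u)\in S}F_\fa(t^u)=0\quad\text{in }\Fbar[[t-1]],\qquad
S=\{(\fa,u)\in\CR\times\BZ_p^\times: r(u)=\sigma_\fa\}.
\end{equation}
From now on all triples are reduced modulo $p$. The term $F_\fa(t^u)$ is the value of $F$ on $y_\fa(t^u)$. This triple has parameter $t^{u/\Nm(\fa)}$, and its curve is isogenous to $\CE(t^u)$. By Proposition~\ref{indep}, we may restrict \eqref{relation} to the set $S'\subset S$ of pairs for which $\CE(t^u)$ is isogenous to $\CE(t)$ over $\CK$.

We determine $S'$. An isogeny $\CE(t)\to\CE(t^u)$ is defined over a finite extension of $\Fbar((t-1))$. It extends to the valuation ring, and reduces to a nonzero endomorphism $\lambda\in\CO_K$. By (V2), a given $\lambda$ lifts precisely when $t^\lambda=t^{u\bar\lambda}$. So $S'$ consists of the pairs in $S$ with $u=\lambda/\bar\lambda$ for some $\lambda\in K^\times$. This $\lambda$ is unique up to $\BQ^\times$, and we may take it prime to $p$ because $u$ is a unit.

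By \eqref{rec}, the condition $r(u)=\sigma_\fa$ says that $\sigma_\fb=1$ for $\fb=\lambda\fa$. This is equivalent to $\fb=\bar\fb$. Indeed, write $\fb^{h_K}=(\beta)$. As $\Gamma_K^-$ is torsion-free and $\ker r=\mu_{p-1}$, both conditions say that $\beta/\bar\beta$ is a root of unity. Let $\fd_0$ be the product of the ramified primes of $K$. An ideal with $\fb=\bar\fb$ is a rational multiple of a unique divisor $\fd$ of $\fd_0$, so we may rescale $\lambda$ to have $\lambda\fa=\fd$. Conversely, each $\fd\mid\fd_0$ determines $\fa\in\CR$, and determines $\lambda$ up to $\CO_K^\times$. It therefore comes from exactly $w_K/2$ pairs in $S'$. By \eqref{principal}, the restricted relation is
\begin{equation}\label{genus}
\frac{w_K}{2}\sum_{\fd\mid\fd_0}F_\fd(t)=0\quad\text{in }\Fbar[[t-1]].
\end{equation}

The integer $d_0=\Nm(\fd_0)$ is prime to $Np$. Define $G\in V(Nd_0)$, of weight $0$, by
\[
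G(\CE,C)=\sum_{d\mid d_0}F\bigl(\CE/C[d],\,C[Nd]/C[d]\bigr).
\]
Its $t$-expansion at the special fibre of $(A,A[\fn\fd_0],\eta)$ is $\sum_{\fd\mid\fd_0}F_\fd(t)$. Its $q$-expansion is $\sum_{d\mid d_0}F(q^d)=q+\cdots$. Since $p\nmid w_K$, the relation \eqref{genus} contradicts (V3).
\end{proof}

\begin{cor}\label{coprime}
The element $\LGr$ is nonzero, and it has no prime factor in $\Lambda_K^\ur$ in common with a nonzero element of $\Lambda_K^+$.
\end{cor}

\begin{proof}
A prime element $\varpi$ of $\Zur[[\Gamma_K^+]]$ stays prime in the power series ring $\Lambda_K^\ur$ over it. Its projection $\varpi^-$ is a non-unit of $\Zur$, hence divisible by $p$. But $p\nmid(\LGr)^-$, by \eqref{square} and Theorem~\ref{mu}.
\end{proof}

\section{\texorpdfstring{Main conjectures over $K_\infty$}{Main conjectures over K-infinity}}

\subsection{The Eisenstein divisibility}
Put $B=\BI[[\Gamma_K^+]]\subset\BI_K$. As in \cite{SU}, let $\Lambda_{\mathbf D}=\BI_K[[\Gamma_K^-]]$, a power series ring over $\BI_K$ in one further variable.

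\begin{thm}[Skinner--Urban]\label{SU}
For a suitable $\Sigma$, there are a family $\mathbf E$ of Eisenstein series on $GU(2,2)$, with Fourier coefficients in $\Lambda_{\mathbf D}$, and a nonzero element $\CL_1^\Sigma\in B$, such that the following hold for every height-one prime $Q$ of $\Lambda_{\mathbf D}$.
\begin{enumerate}
\item If $\mathbf E\equiv0\pmod Q$, then $Q$ is generated by a height-one prime of $B$.
\item If $\mathbf E\not\equiv0\pmod Q$ and $\CL_1^\Sigma\notin Q$, then $\ord_Q\Char(\CX_\ord^\Sigma(\mathbf f))\ge\ord_Q\CL^\Sigma_{\mathbf f,K}$.
\end{enumerate}
\end{thm}

\begin{proof}
These are Proposition 13.6(1) and Theorem 7.7 of \cite{SU}. The element $\CL_1^\Sigma$ is an imprimitive Kubota--Leopoldt function. The hypotheses of \cite{SU} on the factorization of $N$ and the ramification of $\bar\rho_E$ belong to part (2) of that proposition, which we do not use.
\end{proof}

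We fix such a set $\Sigma$.

\begin{prop}\label{vertical}
There is a nonzero $s\in\Lambda_K^+$ with $s\cdot\Char(\CX_\ord)\subset(\LPR)$.
\end{prop}

\begin{proof}
Write $\CL=\CL^\Sigma_{\mathbf f,K}$. By \eqref{SUPR} and Corollary~\ref{cyc}, $\phi(\CL)\ne0$. Let $P$ be one of the finitely many height-one primes of $\BI_K$ containing $\CL$. If $P\cap B=0$, then Theorem~\ref{SU} applied to $Q=P\Lambda_{\mathbf D}$ gives $\ord_P\Fitt(\CX^\Sigma_\ord(\mathbf f))\ge\ord_P\CL$. If $P\cap B\ne0$, then $P$ equals the nonzero prime $(P\cap B)\BI_K$. Since $\phi(P)\ne0$, some element of $P\cap B$ is not killed by $\phi$. Let $b\in B$ be a product of high powers of these elements. Then $\phi(b)\ne0$, and as $\BI_K$ is normal,
\[
b\cdot\Fitt(\CX^\Sigma_\ord(\mathbf f))\subset(\CL).
\]
Applying $\phi$ and Lemma~\ref{control}, we get $\phi(b)\Fitt(\CX_\ord^\Sigma)\subset(\phi(\CL))$ in $\CO[[\Gamma_K]]$. The right side is principal, so we may replace $\Fitt$ by $\Char$. Now use \eqref{imprim} and \eqref{SUPR} and cancel the Euler factors. This gives $p^j\phi(b)\Char(\CX_\ord)\subset\LPR\cdot\CO[[\Gamma_K]]$ for some $j$. Take for $s$ the norm of $p^j\phi(b)$ from $\CO[[\Gamma_K^+]]$ to $\Lambda_K^+$.
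\end{proof}

\subsection{The zeta element}
Put $\mathbf T=T\otimes\Lambda_K$. For $v\mid p$, let $H^1_\ord(K_v,\mathbf T)$ be the image of $H^1(K_v,T_v^+\otimes\Lambda_K)$. It is the annihilator of the ordinary condition on $M=T\otimes\Lambda_K^\vee$. Let $\CS\subset H^1(G_\Sigma,\mathbf T)$ consist of the classes that are ordinary at $\fp$. Localization maps $\CS$ to each of
\[
\CH_{\bar\fp}=H^1(K_{\bar\fp},\mathbf T)/H^1_\ord(K_{\bar\fp},\mathbf T),\qquad \CH_\fp=H^1_\ord(K_\fp,\mathbf T).
\]
In this subsection, modules and ideals are tacitly extended along the faithfully flat map $\Lambda_K\to\Lambda_K^\ur$.

\begin{thm}[Burungale--Skinner--Tian--Wan]\label{zeta}
There are a class $z\in\CS$ and injective maps $\mathrm{Col}:\CH_{\bar\fp}\to\Lambda_K^\ur$ and $\mathrm{Log}:\CH_\fp\to\Lambda_K^\ur$, with pseudo-null cokernels, such that $\mathrm{Col}(z)=\LPR$ and $\mathrm{Log}(z)=\LGr$.
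\end{thm}

\begin{proof}
See \cite[Theorem 1.14]{BSTW} and \cite[Section 4.1]{CGS}; we label the two primes as in the latter. There $\mathrm{Col}$ is defined on $H^1(K_{\bar\fp},T_{\bar\fp}^-\otimes\Lambda_K)$. The quotient of this group by $\CH_{\bar\fp}$ embeds in $H^2(K_{\bar\fp},T_{\bar\fp}^+\otimes\Lambda_K)\simeq\BZ_p[[\Gamma_K/I_{\bar\fp}]]/(\alpha\gamma_{\bar\fp}^{-1}-1)$, which is pseudo-null.
\end{proof}

The next proposition is a form of \cite[Proposition 9.18]{BSTW}, and we include its proof.

\begin{prop}\label{ratio}
The module $\CX_\Gr$ is torsion, and $\LGr\cdot\Char(\CX_\ord)=\LPR\cdot\Char(\CX_\Gr)$ in $\Lambda_K^\ur$.
\end{prop}

\begin{proof}
Poitou--Tate duality gives exact sequences
\[
\CS\to\CH_{\bar\fp}\to\CX_\ord\to\CX_{\ord,\str}\to0,\qquad
\CS\to\CH_\fp\to\CX_\Gr\to\CX_{\ord,\str}\to0 .
\]
We claim that the kernel of $\CS\to\CH_{\bar\fp}$ is torsion; it suffices to check this over $\Lambda_K$. Let $J_n$ be the kernel of $\Lambda_K\to(\BZ/p^n\BZ)[\Gamma_K/\Gamma_K^{p^n}]$. Then $\mathbf T/J_n\mathbf T\simeq M[J_n]$ as Galois modules, compatibly with the ordinary filtrations and semilinearly for the involution $\gamma\mapsto\gamma^{-1}$. By \eqref{global}, the kernel therefore embeds semilinearly in a product of copies of $(\CX^\Sigma_\ord)^\vee$. This product has nonzero annihilator by Corollary~\ref{cyc}, which proves the claim.

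Since $\LPR$ and $\LGr$ are nonzero, $\CS'=\CS/\CS_{\mathrm{tors}}$ has rank one and injects into both $\CH_{\bar\fp}$ and $\CH_\fp$. The two sequences now show that $\CX_\Gr$ is torsion and that
\begin{align*}
\Char(\CX_\ord)\cdot\Char(\CS'/\Lambda_K^\ur z)&=\LPR\cdot\Char(\CX_{\ord,\str}),\\
\Char(\CX_\Gr)\cdot\Char(\CS'/\Lambda_K^\ur z)&=\LGr\cdot\Char(\CX_{\ord,\str}).
\end{align*}
Dividing one equality by the other gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Both modules are torsion, by Corollary~\ref{cyc} and Proposition~\ref{ratio}. Let $c$ generate $\Char(\CX_\ord)$, and put $\varrho=c/\LPR$. By Proposition~\ref{ratio}, $\varrho\LGr$ generates $\Char(\CX_\Gr)\Lambda_K^\ur$; in particular it lies in $\Lambda_K^\ur$. By Proposition~\ref{vertical}, so does $s\varrho$ for some nonzero $s\in\Lambda_K^+$. The elements $s$ and $\LGr$ are coprime in the factorial ring $\Lambda_K^\ur$ by Corollary~\ref{coprime}. Hence $\varrho\in\Lambda_K^\ur$, and $\varrho\in\Lambda_K$ by faithful flatness. This proves (1) and (2).

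Now assume \eqref{Im}. By Lemma~\ref{control}, $\Fitt(\CX_\ord^+)=\Fitt(\CX_\ord)^+\subset(c^+)$, and so $\Char(\CX_\ord^+)\subset(c^+)$. Corollary~\ref{cyc} gives
\[
0\ne(\LPR)^+\in(c^+)=\bigl(\varrho^+\cdot(\LPR)^+\bigr).
\]
Thus $\varrho^+$ is a unit. As $\Lambda_K$ is local, $\varrho$ is a unit, and both inclusions are equalities. \qed

\end{document}
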